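\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathsf{MM}}
\newcommand{\e}{\epsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\Core}{\mathsf{CappedSkeleton}}
\newcommand{\rd}[1]{\langle #1\rangle}

\title{Coresets for Maximum Matching with Optimal Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph on $n$ vertices is divided among $k$ machines. Each machine sends one message to a coordinator, which has to output a large matching. If edges are assigned to machines independently at random, then roughly $nk$ bits are necessary and sufficient for a constant approximation. This gives two-round parallel algorithms with $\tO(n^{3/2})$ memory per machine.

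We determine the communication needed under the best balanced partition that does not depend on the input. Up to a logarithmic factor, it is $n\sqrt k$. For the upper bound we hash vertices instead of edges, and construct coresets with $O_\e(n\sqrt k)$ edges \emph{in total} that preserve a $(2/3-\e)$-approximate matching. The construction works for general graphs, and for weighted graphs at the cost of a logarithmic factor. It lowers the two-round memory bound to $\tO(n^{4/3})$. The lower bound holds for arbitrary messages and every constant approximation ratio. We also settle the version in which summaries are merged along a tree of depth $t$: up to polylogarithmic factors, the necessary and sufficient bandwidth is $n\cdot k^{1/(2^{t+1}-2)}$.
\end{abstract}

\section{Introduction}

The composable coreset method finds a large matching in three steps. The edges are divided among $k$ machines, each machine keeps a small subgraph of its share, and a coordinator computes a maximum matching in the union of these subgraphs. The main cost is the size of this union, since it has to be transmitted and has to fit on one machine.

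If an adversary divides the edges, small summaries do not exist \cite{AKLY16}. Assadi and Khanna \cite{AK17} showed that they do exist if every edge goes to an independent random machine: it suffices for each machine to send a maximum matching. Assadi, Bateni, Bernstein, Mirrokni and Stein \cite{ABBMS19} reached the ratio $2/3-\e$ with $\tO(n)$ edges per machine. Kapralov, Maystre and Tardos \cite{KMT21} asked how little communication suffices for a good ratio, and obtained $1/2-o(1)$ in bipartite graphs with $n-1$ edges per machine.

All of these constructions may send $\Omega(nk)$ edges, and under independent assignment this cannot be improved by much. For $\log n\ll k\ll n/\log^2n$, a constant approximation requires $\Omega(nk/\log^2 n)$ bits \cite{AK17}. Balancing the share $m/k$ of one machine against the input $nk$ of the coordinator gives memory $\tO(\sqrt{mn}+n)$ for graphs with $m$ edges. This is the best published bound we know of for a constant approximation in two rounds of massively parallel computation (MPC).

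In that application, however, the algorithm chooses the partition. All that is needed is that an edge can be routed without looking at the rest of the graph, and that no machine is overloaded. We ask how much communication is needed under the \emph{best} such partition. The answer is polynomially smaller than $nk$.

\begin{theorem}\label{thm:intro}
For every $k$ and $\e\in(0,1/2)$ there are a random assignment of vertex pairs to $k$ machines and a polynomial-time coreset algorithm with the following properties. Let $G$ be any graph with $n$ vertices, $m$ edges and weights in $\{1,\dots,W\}$.
\begin{itemize}
\item With high probability, every machine receives $O(m/k+n\log n)$ edges.
\item The coresets have $O\big(\e^{-6}\log(W/\e)\cdot n\sqrt k\big)$ edges in total.
\item The expected weight of a maximum weight matching in their union is at least $2/3-\e$ times that of $G$.
\end{itemize}
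\end{theorem}

In an unweighted graph, the average machine therefore sends $O_\e(n/\sqrt k)$ edges. No edge is duplicated, and nothing is assumed about $k$ or the size of the optimum. Taking $k=\lceil(m/n)^{2/3}\rceil$ gives the following. Here and below, $\tO$ hides factors polynomial in $1/\e$ and $\log(nW)$.

\begin{corollary}\label{cor:mpc}
With shared randomness, a matching of expected weight at least $2/3-\e$ times the optimum can be computed in two MPC rounds with $\tO(m^{1/3}n^{2/3}+n)\le\tO(n^{4/3})$ memory per machine.
\end{corollary}

The bound $n\sqrt k$ is optimal. In Theorem~\ref{thm:lower} we consider any input-independent partition that gives each machine $O(n^2/k)$ vertex pairs, and show that a constant approximation requires $\Omega(n\sqrt k)$ bits. The messages may be arbitrary.

Summaries can also be merged and compressed again, along a tree of depth $t$. Theorems~\ref{thm:tree} and~\ref{thm:lower} show that the amount of data a merging machine must be able to receive is then
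\[
n\cdot k^{1/(2^{t+1}-2)},
\]
up to polylogarithmic factors. Our protocol achieves the ratio $1/2-\e$ at every depth. For $m\ge n$ it is an $r$-round MPC algorithm with memory $\tO\big(n(m/n)^{1/(2^r-1)}\big)$, where $r=t+1$.

We stress that our optimality claims concern communication. We do not determine the best ratio attainable with this communication, and the lower bounds do not apply to unrestricted MPC algorithms.

\subsection*{Intuition behind our construction}

We hash the vertices into $g\approx\sqrt{2k}$ groups and use one machine for each pair of groups. A machine then sees only $O(n/g)$ vertices, so a subgraph of bounded average degree on each machine amounts to $O(ng)$ edges overall. The difficulty is that a machine sees only a $1/g$ fraction of the neighbors of each of its vertices, and must still discard almost all of its edges.

Each machine computes a balanced fractional matching with a small cap on the value of every edge. The load of a vertex serves as a price, and an edge is discarded only if its endpoints are already expensive. Because of the cap, sampling the neighbors of a vertex perturbs its load only slightly. The prices are stable under such perturbations, so the machines nearly agree on them without communicating. Hence a vertex that is expensive on one machine is expensive on average over its machines. This gives the coordinator enough other ways to match it.

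The lower bound rests on a counting fact. In any set of $N$ vertex pairs, most pairs have an endpoint that lies in only $O(\sqrt N)$ of them. In a random graph of density well below $1/\sqrt N$, a machine owning these pairs typically sees no other edge at that endpoint. It cannot tell whether the endpoint belongs to a small set of useless vertices, so it has to report a constant fraction of its roughly $\sqrt N$ edges. With $N=n^2/k$, this adds up to $n\sqrt k$.

\subsection*{Previous results}

Randomized composable coresets were defined by Mirrokni and Zadimoghaddam \cite{MZ15}. The closest works to ours are \cite{AK17,ABBMS19,KMT21}. For weighted graphs, \cite{ABM19} obtains the ratio $1/2-\e$ by sending each edge to several machines, and \cite{BDL21} extends the ratio $2/3-\e$ in MPC to weighted bipartite graphs. Both use memory of order at least $\sqrt{mn}$.

Several of our ingredients are known. Assigning edges according to the groups of their endpoints has been used for spanning forests \cite{EGIN97,KSV10}, whose summaries compose under every partition. For matching, random vertex partitions were introduced in \cite{CLM18} and lead to $O(\log\log n)$-round algorithms with near-linear memory \cite{GGK18,ABBMS19}. Those algorithms solve subproblems inside the groups, and then use the result to filter the remaining edges in later rounds. The exponent $1/(2^r-1)$ also governs $r$-pass streaming algorithms for maximal independent set \cite{ACG15,AKNS24}, whose techniques have been applied to matching \cite{ABK25}. There too, each pass uses the results of earlier ones. In our protocols no information ever flows back to the data.

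Our summary is a capped version of the matching skeleton of \cite{GKK12}, which \cite{KMT21} used as a coreset. It can equally be viewed as a fractional edge-degree constrained subgraph (EDCS) \cite{BS15}, and the ratio $2/3$ arises for the same reason as in \cite{BS15,AB19,Ber20}. Lemma~\ref{lem:stable} plays the role of the robustness lemma of \cite{KMT21} and of the degree distribution lemma of \cite{ABBMS19}; the latter paper also studies the EDCS under vertex sampling. We handle weights by a geometrically rounded form of graph unfolding \cite{KLST01,BDL21}, which was applied to non-bipartite graphs in \cite{HW24}.

In the related single-pass streaming model, recent work shows that the ratio $1/2$ is optimal in adversarial order \cite{AJX26} and that $1-\e$ is achievable in random order \cite{FHM26}. Those results concern sequential algorithms, and we do not use them.

\section{Randomized Composable Coresets}

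We allow the partition of the edges to be any rule that is fixed before the graph is known.

\begin{definition}
An \textbf{oblivious partition} assigns each pair of vertices to one machine, possibly at random, and independently of the input graph. A machine \textbf{owns} the pairs assigned to it and receives those that are edges. The partition is \textbf{$k$-balanced} if every machine always owns at most $n^2/k$ pairs.
\end{definition}

\begin{definition}
Let $h$ map the vertices independently and uniformly to $\{0,\dots,g-1\}$, and put $V_a=h^{-1}(a)$. The \textbf{grid partition} has one machine for each unordered pair $\{a,b\}$, where $a=b$ is allowed. That machine receives the \textbf{piece} $G_{ab}$, whose vertex set is $V_a\cup V_b$ and whose edges are those with one end in $V_a$ and the other in $V_b$.
\end{definition}

There are $g(g+1)/2$ pieces. Each edge lies in exactly one of them, and each vertex in exactly $g$.

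\begin{definition}
In a \textbf{tree protocol of depth $t$}, the machines of an oblivious partition are the leaves of a rooted tree, all at distance $t$ from the root. Every non-root machine sends one message to its parent. The message is a word of a prefix-free code, computed from the data the machine has received and from shared random bits. The root outputs a set of disjoint vertex pairs, and those that are edges form its matching. The \textbf{bandwidth} is the maximum number of bits that a non-leaf machine can receive.
\end{definition}

A composable coreset is a protocol of depth one in which the messages are subgraphs.

\begin{remark}\label{rem:load}
The grid partition spreads the input evenly. By Chernoff bounds, the following hold with high probability. Every group has $O(n/g+\log n)$ vertices, every vertex $u$ has $O(\deg(u)/g+\log n)$ neighbors in each group, and the degrees in each group sum to $O(m/g+n\log n)$. Every piece then has $O(m/g^2+n\log n)$ edges. If $g\le n/\log n$, we can make the partition $\Omega(g^2)$-balanced by redrawing $h$ in the unlikely event that some group is too large. This changes the expected ratio by at most $1/n$.
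\end{remark}

\section{Preliminaries and Notation}

Graphs are simple and need not be bipartite. Edge weights $w_e$ lie in $\{1,\dots,W\}$, and $\mm(G)$ is the maximum weight of a matching in $G$. We use the dual description of maximum weight matchings.

\begin{theorem}[Edmonds \cite{Edm65}]\label{thm:edmonds}
For every weighted graph $H$ there are numbers $p_v\ge0$ for the vertices and $q_B\ge0$ for the odd vertex sets with $|B|\ge3$, such that
\[
p_u+p_v+\sum_{B\supseteq\{u,v\}}q_B\ge w_{uv}\quad\text{for all }uv\in H,
\qquad
\sum_vp_v+\sum_B\frac{|B|-1}{2}\,q_B=\mm(H).
\]
\end{theorem}

We also use the following case of Bernstein's inequality.

\begin{theorem}\label{thm:chernoff}
Let $Y$ be a sum of independent random variables with values in $[0,\beta]$, and suppose $\E Y\le2$. Then $\PP[|Y-\E Y|>\delta]\le2\exp(-\delta^2/(5\beta))$ for every $\delta\in(0,1]$.
\end{theorem}

Entropy $\mathbb H$, mutual information $\mathbb I$ and relative entropy $\mathbb D$ are measured in nats. The entropy of a prefix-free message is at most its expected length in bits. For distributions $\pi,\pi'$ on a finite set and any function $f$, the Donsker--Varadhan inequality states that
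\begin{equation}\label{eq:dv}
\mathbb D(\pi\,\|\,\pi')\ge\E_\pi f-\ln\E_{\pi'}\exp(f).
\end{equation}

\section{Our coreset: the capped skeleton}\label{sec:coreset}

Fix $K=\lceil20/\e\rceil\ge40$ and $\lambda=1+1/K$. For $s>0$, let $\rd{s}$ be the largest integer power of $\lambda$ that is at most $s$. We first split vertices and edges so that weights can be treated uniformly.

\begin{definition}
A vertex $v$ has a \textbf{slot} $\nu=(v,\theta)$ for each integer power $\theta$ of $\lambda$ in $[1/(2K),W]$. The \textbf{capacity} of this slot is $c_\nu=\theta/K$. An edge $e=uv$ has a \textbf{link} $f$ for each integer $s\in[K^2,K^3-K^2]$. This link has \textbf{length} $\ell_f=w_e/K^3$ and joins the slots
\[
\big(u,\rd{s\ell_f}\big)\quad\text{and}\quad\big(v,\rd{w_e-s\ell_f}\big).
\]
\end{definition}

Each vertex has $L=O(K\log(KW))$ slots. We write $c(\cdot)$ for the total capacity of a set of slots. The following facts will be used repeatedly.
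\begin{itemize}
\item[(F1)] The links of an edge $e$ have total length between $(1-2/K)w_e$ and $w_e$.
\item[(F2)] The slots $(v,\theta)$ of one vertex with $\theta\le a$ have total capacity at most $\lambda a$.
\item[(F3)] If a link $f$ is incident to a slot $\nu$, then $c_\nu/K^2\le\ell_f\le2c_\nu/K$.
\item[(F4)] The links of one edge at one slot $\nu$ have total length at most $(1+2/K)c_\nu\le 2c_\nu$.
\end{itemize}
Fact (F1) is a count, and (F2) is a geometric sum. Fact (F3) holds because a link of $e$ at $(v,\theta)$ has $w_e/(2K)\le\theta\le w_e$. For (F4), the multiples of $\ell_f$ that round to $\theta$ lie in an interval of length $c_\nu$, so there are at most $c_\nu/\ell_f+1$ of them.

For a vector $x$ indexed by links, the \textbf{load} of a slot is
\[
d_\nu(x)=\frac1{c_\nu}\sum_{f\ni\nu}\ell_fx_f .
\]
For a vector $\phi$ indexed by slots and a link $f$ with ends $\nu,\nu'$, put $\phi(f)=\phi_\nu+\phi_{\nu'}$. Exchanging the order of summation gives
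\begin{equation}\label{eq:exchange}
\sum_\nu c_\nu\phi_\nu d_\nu(x)=\sum_f\ell_fx_f\,\phi(f).
\end{equation}

\begin{definition}[Capped skeleton]
Let $F$ be a graph, $\gamma>0$ a \textbf{cap} and $\tau\in(0,1]$ a \textbf{threshold}. Consider a vector $x$ on the links of $F$ with entries in $[0,\gamma]$, and a vector $y$ on its slots. The pair $(x,y)$ is \textbf{complementary} if every link satisfies
\[
x_f>0\ \Longrightarrow\ y(f)\le\tau,\qquad\qquad x_f<\gamma\ \Longrightarrow\ y(f)\ge\tau .
\]
Let $o$ be a vector of \textbf{offsets} in $[0,1]$, one per slot. A \textbf{$(\gamma,\tau,o)$-skeleton} of $F$ is a complementary pair with $y=o+d(x)$. We call $y$ its \textbf{prices}. Its \textbf{support} is the set of edges that have a link with $x_f>0$. A \textbf{$\gamma$-skeleton} is a $(\gamma,1,0)$-skeleton.
\end{definition}

Prices lie in $[0,1]$. Indeed, they are nonnegative, a slot with positive load has price at most $\tau$, and any other slot has price equal to its offset. Note also that a complementary pair stays complementary when it is restricted to a subgraph.

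\begin{remark}
Without splitting and without a cap, these conditions describe the matching skeleton of a bipartite graph \cite{GKK12,KMT21}. A block of expansion $\alpha$ has prices $\alpha/(1+\alpha)$ and $1/(1+\alpha)$ on its two sides.
\end{remark}

\begin{lemma}\label{lem:exists}
Every graph $F$ has a $(\gamma,\tau,o)$-skeleton whose support has at most $(1+K^2/\gamma)\,L\,|V(F)|$ edges. For rational parameters, it can be found in polynomial time.
\end{lemma}
\begin{proof}
Minimize $\sum_\nu c_\nu(o_\nu+d_\nu(x)-\tau/2)^2$ subject to $0\le x\le\gamma$, and put $y=o+d(x)$. The derivative with respect to $x_f$ is $2\ell_f(y(f)-\tau)$, so every minimizer gives a complementary pair.

All points of the polytope $\{x':0\le x'\le\gamma,\ d(x')=d(x)\}$ are minimizers, so we may take $x$ to be one of its vertices. There is one equation per slot, so at most $L|V(F)|$ coordinates lie strictly between $0$ and $\gamma$. Since loads are at most $1$, (F3) shows that each slot has at most $K^2/\gamma$ links with $x_f=\gamma$. The computation consists of one convex quadratic program \cite{KTK80} and one linear program.
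\end{proof}

Our coreset $\Core(F)$ is the support of such a $\gamma$-skeleton for $\gamma=K^{-3}$. Its analysis depends on the next lemma, which says that an error in the loads causes no larger an error in the prices.

\begin{lemma}[Stability]\label{lem:stable}
Let $(x,y)$ and $(x',y')$ be complementary pairs on the same graph, with the same cap and threshold. Put $r=(y-d(x))-(y'-d(x'))$. Then
\[
\sum_\nu c_\nu(y_\nu-y'_\nu)^2\le\sum_\nu c_\nu r_\nu^2
\qquad\text{and}\qquad
\|y-y'\|_\infty\le\|r\|_\infty .
\]
\end{lemma}
\begin{proof}
Let $\Delta=y-y'$, so that $d(x-x')=\Delta-r$. If $x_f>x'_f$, then $x_f>0$ and $x'_f<\gamma$, and hence $\Delta(f)\le0$. Symmetrically, $x_f<x'_f$ implies $\Delta(f)\ge0$.

Let $\psi$ be an odd nondecreasing function and put $\phi_\nu=\psi(\Delta_\nu)$. Then $\Delta(f)\le0$ implies $\phi(f)\le0$, and $\Delta(f)\ge0$ implies $\phi(f)\ge0$. By \eqref{eq:exchange},
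\[
\sum_\nu c_\nu\,\psi(\Delta_\nu)(\Delta_\nu-r_\nu)=\sum_f\ell_f(x_f-x'_f)\,\phi(f)\le0 .
\]
The choice $\psi(s)=s$ and the Cauchy--Schwarz inequality give the first claim. For the second, take $\psi(s)=\operatorname{sign}(s)\max\{|s|-\|r\|_\infty,0\}$. Every term on the left is then nonnegative, and a term is positive if $|\Delta_\nu|>\|r\|_\infty$. So there is no such slot.
\end{proof}

\begin{corollary}\label{cor:delete}
The prices of a $\gamma$-skeleton are determined by the graph. Deleting a vertex changes the price of each remaining slot by at most $2\gamma$.
\end{corollary}
\begin{proof}
Uniqueness is the case $r=0$. For the second claim, compare a skeleton of $F-v$ with the restriction of a skeleton of $F$. A slot of another vertex $u$ loses only the links of the edge $uv$, so $\|r\|_\infty\le2\gamma$ by (F4).
\end{proof}

Finally, we need a set of slots that acts as a vertex cover. Given a set $C$ of slots, call a link \textbf{exposed} if neither of its ends is in $C$.

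\begin{lemma}\label{lem:cover}
Let $H\subseteq G$, and let $M^*$ be a maximum weight matching of $G$. There is a set $C$ of slots with the following properties.
\begin{enumerate}
\item[(a)] $c(C)\le(1+4/K)\,\mm(H)$.
\item[(b)] The exposed links of the edges of $H$ have total length at most $K^2\,\mm(H)$.
\item[(c)] If $X$ is the total length of the exposed links of the edges of $M^*\setminus H$, then
\[
(1-2/K)\,\mm(G)\le(1+4/K)\,\mm(H)+X .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Take $p,q$ from Theorem~\ref{thm:edmonds} for $H$. We move the large odd sets into the vertex variables. Let
\[
p'_v=p_v+\frac12\sum_{B\ni v,\ |B|>K}q_B,\qquad
q(e)=\sum_{B\supseteq e,\ |B|\le K}q_B,\qquad
Q=\sum_{|B|\le K}\frac{|B|-1}2\,q_B .
\]
Then $p'_u+p'_v+q(uv)\ge w_{uv}$ for all $uv\in H$. Also $Q\le\mm(H)$ and $\sum_vp'_v+Q\le\lambda\,\mm(H)$. Put $a_v=p'_v/(1-1/K)$ and $C=\{(v,\theta):\theta\le a_v\}$. Since $\lambda^2/(1-1/K)\le1+4/K$,
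\begin{equation}\label{eq:dual}
\lambda\sum_va_v+Q\le(1+4/K)\,\mm(H).
\end{equation}
Together with (F2), this gives (a).

If $e=uv\in H$ has an exposed link, then $a_u+a_v<w_e$, and therefore $q(e)>w_e/K$. By (F1), the total length in (b) is at most
\[
K\sum_{e\in H}q(e)\le K\sum_{|B|\le K}\binom{|B|}2q_B\le K^2Q .
\]

For (c), let $e=uv\in M^*$. A link of $e$ whose end at $u$ lies in $C$ has $s\ell_f<\lambda a_u$. Such links have total length at most $\lambda a_u$, and likewise at $v$. So the exposed links of $e$ have total length at least $(1-2/K)w_e-\lambda(a_u+a_v)$. We use this bound if $e\notin H$, and the bound $w_e\le a_u+a_v+q(e)$ if $e\in H$. Since $M^*$ is a matching, $\sum_{e\in M^*}q(e)\le Q$. Summing over $M^*$ and applying \eqref{eq:dual} gives (c).
\end{proof}

\section{Main Result}\label{sec:main}

Theorem~\ref{thm:intro} follows from Remark~\ref{rem:load} and the next theorem, applied with the largest $g$ such that $g(g+1)/2\le k$.

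\begin{theorem}\label{thm:main}
Let $g\ge1$, and let $H=\bigcup_{\{a,b\}}\Core(G_{ab})$ be the union of the coresets of the grid partition of $G$. Then $H$ has at most $(1+K^5)Lng$ edges, and
\[
\E\,\mm(H)\ge(2/3-\e)\,\mm(G).
\]
\end{theorem}
\begin{proof}
The size bound follows from Lemma~\ref{lem:exists}, because each vertex lies in $g$ pieces.

Write $\gamma=K^{-3}$, $\mu=\mm(G)$ and $A=\mm(H)$. Fix a maximum weight matching $M^*$ of $G$ independently of $h$. For a slot $\nu$ of a vertex $u$ and a group $b$, let $y_{\nu,b}$ be the price of $\nu$ in the piece $G_{h(u)b}$. Put
\[
\sigma_\nu=\frac1g\sum_by_{\nu,b}^2 .
\]
Let $N^*$ be the set of slots incident to links of $M^*$. By (F2), $c(N^*)\le2\lambda\mu\le3\mu$. If $\nu\in N^*$ is a slot of $u$ and $uv\in M^*$, let $\tilde y_\nu=y_{\nu,h(v)}$. This is the price of $\nu$ on the machine that holds $uv$. The following lemma, proved below, says that this price is typical.

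\begin{lemma}[Main lemma]\label{lem:main}
The random variable $Z=\sum_{\nu\in N^*}c_\nu\,|\tilde y_\nu^2-\sigma_\nu|$ satisfies $\E Z\le7\mu/K$.
\end{lemma}

Fix $h$, and take $C$ and $X$ from Lemma~\ref{lem:cover}. We first bound the prices outside $C$. Consider one piece and its skeleton $(x,y)$. Put $\phi_\nu=y_\nu$ for $\nu\notin C$ and $\phi_\nu=y_\nu-1$ for $\nu\in C$. A link with $x_f>0$ has $y(f)\le1$. Thus it has $\phi(f)\le1$ if it is exposed, and $\phi(f)\le0$ otherwise. Equation~\eqref{eq:exchange}, with sums over the slots and links of this piece, gives
\[
\sum_{\nu\notin C}c_\nu y_\nu^2\le\sum_{\nu\in C}c_\nu\,y_\nu(1-y_\nu)+\gamma\sum_{f\text{ exposed},\ x_f>0}\ell_f .
\]
We use $y_\nu(1-y_\nu)\le1/4$, sum over the pieces and divide by $g$. Parts (a) and (b) of Lemma~\ref{lem:cover} then give
\begin{equation}\label{eq:outside}
\sum_{\nu\notin C}c_\nu\sigma_\nu\le\frac{c(C)}4+\gamma K^2A\le\Big(1+\frac8K\Big)\frac A4 .
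\end{equation}

Next, let $f$ be an exposed link of an edge of $M^*\setminus H$, with ends $\nu,\nu'$. In its piece $x_f=0$, so $\tilde y_\nu+\tilde y_{\nu'}\ge1$ and hence $\tilde y_\nu^2+\tilde y_{\nu'}^2\ge1/2$. Multiply by $\ell_f$ and sum over these links. Each slot meets the links of at most one edge of $M^*$, so (F4) and \eqref{eq:outside} give
\[
\frac X2\le\Big(1+\frac2K\Big)\sum_{\nu\in N^*\setminus C}c_\nu\tilde y_\nu^2
\le\Big(1+\frac2K\Big)\left(\Big(1+\frac8K\Big)\frac A4+Z\right).
\]
Therefore $X\le(1/2+6/K)A+3Z$. By Lemma~\ref{lem:cover}(c),
\[
(1-2/K)\,\mu\le(3/2+10/K)\,A+3Z .
\]
Taking expectations and applying Lemma~\ref{lem:main} yields $\E A\ge(2/3-20/K)\mu\ge(2/3-\e)\mu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We compare every machine with one reference solution that does not depend on $h$. Let $(x^*,y^*)$ be a $(\gamma/g)$-skeleton of the whole graph $G$.

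We first bound its total price. Apply Lemma~\ref{lem:cover} with $H=G$ to get a set $C_0$. Links with an end in $C_0$ contribute at most $c(C_0)$ to $\sum_f\ell_fx^*_f$, since loads are at most $1$. Exposed links contribute at most $\gamma K^2\mu$. Hence
\begin{equation}\label{eq:mass}
\sum_\nu c_\nu y^*_\nu=2\sum_f\ell_fx^*_f\le4\mu .
\end{equation}

The restriction of $(gx^*,y^*)$ to any piece is complementary with cap $\gamma$. For a slot $\nu$ of $u$, let $a_{\nu,v}$ be the contribution of the edge $uv$ to $d_\nu(x^*)$. Then $\sum_va_{\nu,v}=y^*_\nu$, and $a_{\nu,v}\le2\gamma/g$ by (F4). The load of $\nu$ under the restriction of $gx^*$ to $G_{h(u)b}$ is
\[
\hat y_{\nu,b}=g\sum_{v:\,h(v)=b}a_{\nu,v}.
\]
It has mean $y^*_\nu$ and variance at most $g\sum_va_{\nu,v}^2\le2\gamma y^*_\nu$. In each piece, apply Lemma~\ref{lem:stable} to the skeleton of the piece and this restriction, for which $r_\nu=\hat y_{\nu,b}-y^*_\nu$. Summing over the pieces and using \eqref{eq:mass}, we get
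\[
\sum_\nu c_\nu\cdot\frac1g\sum_b\E(y_{\nu,b}-y^*_\nu)^2
\le\sum_\nu c_\nu\cdot\frac1g\sum_b\E(\hat y_{\nu,b}-y^*_\nu)^2\le8\gamma\mu .
\]
Let $D_\nu=\frac1g\sum_b\E|y_{\nu,b}-y^*_\nu|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:avg}
\sum_{\nu\in N^*}c_\nu D_\nu\le\sqrt{c(N^*)\cdot8\gamma\mu}\le5\sqrt\gamma\,\mu .
\end{equation}

It remains to pass from an average piece to the piece that holds the matching edge. Let $\nu\in N^*$ be a slot of $u$, with $uv\in M^*$. Define $y'_{\nu,b}$ like $y_{\nu,b}$, but for the graph $G-v$. By Corollary~\ref{cor:delete}, $|y_{\nu,b}-y'_{\nu,b}|\le2\gamma$ for all $b$. The family $(y'_{\nu,b})_b$ is independent of $h(v)$. Consequently
\[
\E|\tilde y_\nu-y^*_\nu|\le2\gamma+\E|y'_{\nu,h(v)}-y^*_\nu|
=2\gamma+\frac1g\sum_b\E|y'_{\nu,b}-y^*_\nu|\le4\gamma+D_\nu .
\]
Prices lie in $[0,1]$, so $|\tilde y_\nu^2-\sigma_\nu|\le\frac2g\sum_b|\tilde y_\nu-y_{\nu,b}|$. By the triangle inequality, the right side has expectation at most $4D_\nu+8\gamma$. With \eqref{eq:avg}, we obtain $\E Z\le20\sqrt\gamma\,\mu+24\gamma\mu\le7\mu/K$.
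\end{proof}

\section{Composing over several levels}\label{sec:tree}

We now merge neighboring pieces and compress again. Theorem~\ref{thm:main} cannot simply be iterated, since the surviving edges depend on the hash function and a constant factor would be lost at each level. Instead, each machine passes its prices to its parent, which uses them as offsets.

\begin{theorem}\label{thm:tree}
Let $1\le k\le n^2$ and $1\le t\le\log n$. There is a polynomial-time tree protocol of depth $t$ whose leaves form a grid partition with $\Theta(k)$ pieces and whose bandwidth is $\tO\big(n\cdot k^{1/(2^{t+1}-2)}\big)$. With high probability, it outputs a matching of weight at least $(1/2-\e)\,\mm(G)$.
\end{theorem}
\begin{proof}
\emph{The tree.} Let $g_1$ be the power of two in $[\sqrt k,2\sqrt k)$, and put $R=g_1^{1/(2^t-1)}$. Let $g_{j+1}$ be the least power of two that is at least $\max\{1,\sqrt{g_j/(4R)}\}$. Then $g_{j+1}$ divides $g_j$, and
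\begin{equation}\label{eq:groups}
g_j\le4R\,g_{j+1}^2,\qquad g_{j+1}\le\max\{1,\sqrt{g_j/R}\}.
\end{equation}
By induction $g_j\le R^{2^{t+1-j}-1}$, so $g_{t+1}=1$. Draw $h$ with $g_1$ groups and put $h_j=h\bmod g_j$. Level $j$ has one machine for each piece of the grid partition defined by $h_j$. The parent of $\{a,b\}$ is obtained by reducing $a$ and $b$ modulo $g_{j+1}$. Level $t+1$ is the root.

\medskip\noindent\emph{The protocol.} For a large constant $C_1$, put
\[
\delta=\frac1{10Kt^2},\qquad\gamma=\frac{\delta^3}{\lceil C_1\log(nL)\rceil},\qquad\tau_j=1-5(j-1)t\delta .
\]
A machine at level $j\le t$ has a graph $F$ on the vertices of its piece, and offsets $o$. At a leaf, $F$ is the whole piece and $o=0$. At a higher level, $F$ is the union of the supports sent by the children, and the offset of a slot is the price reported for it by any one child containing it.

The machine computes a $(\gamma,\tau_j,o)$-skeleton $(x,y)$ of $F$ as in Lemma~\ref{lem:exists}. It sends to its parent the support, and the prices rounded down to multiples of $\delta$. It also \emph{marks} each link $f$ independently with probability $x_f/(\gamma g_j)$. Edges with a marked link are relayed separately to the root and do not affect later skeletons. The root outputs a maximum weight matching of the graph $H$ of all edges it receives.

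\medskip\noindent\emph{The machines agree on the prices.} Define reference solutions as follows. Let $y^0=0$, and let $(x^j,y^j)$ be a $(\gamma/g_j,\tau_j,y^{j-1})$-skeleton of $G$. These do not depend on $h$, and $y^0\le y^1\le\dots\le y^t\le1$.

Restrict $g_jx^j$ to a piece at level $j$. As in the proof of Lemma~\ref{lem:main}, the load of a slot $\nu$ is a sum of independent terms in $[0,2\gamma]$, with mean $y^j_\nu-y^{j-1}_\nu$. By Theorem~\ref{thm:chernoff} and a union bound, with high probability all these loads are within $\delta$ of their means. Fix such an $h$. We claim that the prices $y$ of every machine at level $j$ satisfy
\begin{equation}\label{eq:agree}
|y_\nu-y^j_\nu|\le2j\delta\quad\text{for all slots $\nu$ of its piece.}
\end{equation}

Assume this for the levels below $j$. An edge of the piece that is missing from $F$ was left out of a support at some level $i<j$. Each of its links therefore has
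\[
y^j(f)\ge y^i(f)\ge\tau_i-4i\delta>\tau_j ,
\]
and so $x^j_f=0$. It follows that the restriction of $(g_jx^j,y^j)$ to $F$ is a complementary pair whose loads are still within $\delta$ of $y^j-y^{j-1}$. The offsets are within $2(j-1)\delta+\delta$ of $y^{j-1}$. Lemma~\ref{lem:stable} applies with $\|r\|_\infty\le2j\delta$, which proves \eqref{eq:agree}.

\medskip\noindent\emph{The marked links.} Let $z_f$ be $\gamma$ times the number of levels at which $f$ is marked. A slot $\nu$ belongs to $g_j$ machines at level $j$. The expected contribution of this level to $d_\nu(z)$ is thus the average of $y_\nu-o_\nu$ over those machines, which is within $(4j-1)\delta$ of $y^j_\nu-y^{j-1}_\nu$. Hence $|\E d_\nu(z)-y^t_\nu|\le3t^2\delta$. Given $h$, the marks are independent, and by (F3) each contributes at most $\gamma$ to a load. So with high probability
\begin{equation}\label{eq:marks}
|d_\nu(z)-y^t_\nu|\le4t^2\delta=0.4/K\quad\text{for all }\nu .
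\end{equation}

\medskip\noindent\emph{Bandwidth.} By \eqref{eq:marks} and (F3), at most $2nLK^2/\gamma=\tO(n)$ links are marked. With high probability every machine at level $j+1$ has $\tO(n/g_{j+1})$ vertices. Each of them lies in $g_j/g_{j+1}$ of its children. By Lemma~\ref{lem:exists} and \eqref{eq:groups}, the supports and prices it receives take $\tO(ng_j/g_{j+1}^2)=\tO(nR)$ bits. Since $R\le2k^{1/(2^{t+1}-2)}$, this is the claimed bound. We can enforce it in the worst case by letting a machine drop any message that exceeds its high-probability size bound. For the relayed edges, the total of these bounds over the children of one machine is again $\tO(nR)$. Indeed, by \eqref{eq:marks} and (F3), a child relays $\tO(1)$ edges per vertex of its piece.

\medskip\noindent\emph{The ratio.} Put $A=\mm(H)$, and take $C$ and $X$ from Lemma~\ref{lem:cover}. Apply \eqref{eq:exchange} to $z$, with $\phi=-1$ on $C$ and $\phi=1$ elsewhere. The vector $z$ is supported on links of $H$, its entries are at most $t\gamma\le K^{-3}$, and its loads are at most $1+1/K$. Therefore
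\[
\sum_{\nu\notin C}c_\nu d_\nu(z)\le(1+1/K)\,c(C)+2t\gamma K^2A\le(1+8/K)A .
\]
An edge outside $H$ was left out of a support at some level $i$. By \eqref{eq:agree}, its links have $y^t(f)\ge\tau_i-4i\delta\ge1-0.9/K$. By \eqref{eq:marks}, the $z$-loads of the two ends of such a link sum to at least $1-2/K$. Summing over the exposed links of $M^*\setminus H$ and using (F4), we get
\[
(1-2/K)\,X\le(1+2/K)(1+8/K)\,A ,
\]
so $X\le(1+14/K)A$. Lemma~\ref{lem:cover}(c) now gives $(1-2/K)\,\mm(G)\le(2+18/K)A$, and hence $A\ge(1/2-\e)\,\mm(G)$.
\end{proof}

\section{Limitations of oblivious partitions}\label{sec:lower}

We show that no other partition, and no other kind of message, does substantially better. Graphs in this section are unweighted. We say that a protocol has ratio $1/\alpha$ if, on every graph $G$, its matching has expected size at least $\mm(G)/\alpha$.

\begin{theorem}\label{thm:lower}
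Let $\alpha\ge1$ and $n\ge200\alpha$. Consider a tree protocol of depth $t$ and ratio $1/\alpha$ on a $k$-balanced oblivious partition.
\begin{enumerate}
\item[(i)] If $t=1$, then on some graph the messages have expected total length $\Omega\big(n\sqrt k/\alpha^{7/2}\big)$.
\item[(ii)] For every $t$, the bandwidth is $\Omega\big(n\cdot k^{1/(2^{t+1}-2)}\big/(\alpha^{9/2}\,t\log n)\big)$.
\end{enumerate}
\end{theorem}

In particular, if $k=n^{\Omega(1)}$, then a constant ratio with near-linear bandwidth requires depth $(1-o(1))\log_2\log n$.

We start with the hard distribution. Put $\eta=1/(200\alpha)$, so that $\eta n\ge1$. Let $\mathcal R\subseteq[1/n,1/2]$ be a finite set of densities. Each vertex $v$ independently receives a \emph{type}, which determines its density $\rho_v$. With probability $1-\eta$ the vertex is \emph{plain}, and $\rho_v=1/n$. Otherwise its type is a uniformly random $\rho\in\mathcal R$, and $\rho_v=\rho$. Given the types, each pair $uv$ is an edge independently with probability $\max\{\rho_u,\rho_v\}$. Let $E_0$ be the set of edges between plain vertices.

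The graph $G$ stochastically contains the random graph with edge probability $1/n$. In expectation, the latter has $\binom n2\frac1n(1-\frac1n)^{2n-4}\ge n/16$ isolated edges. So $\E\,\mm(G)\ge n/16$. A matching has at most one edge at each non-plain vertex. Hence the output $O$ of the protocol satisfies
\begin{equation}\label{eq:need}
\E|O\cap E_0|\ge\frac n{16\alpha}-\eta n=11.5\,\eta n .
\end{equation}
The next lemma limits the number of edges of $E_0$ that can be recovered from one message.

\begin{lemma}\label{lem:hide}
Let $P$ be a fixed nonempty set of pairs. Let $\Pi$ be a function of $G\cap P$, and let $O$ be a set of pairs determined by $\Pi$ and $G\setminus P$. Suppose that $\rho\in\mathcal R$ satisfies $\rho\le\max\{1/n,\ \eta^{3/2}/\sqrt{|P|}\}$. Then
\[
n\cdot\E|O\cap P\cap E_0|\le\frac{|\mathcal R|}{\eta\rho}\,\mathbb H(\Pi)+4\,\E|O\cap P|+7\eta|P| .
\]
\end{lemma}
\begin{proof}
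Call a vertex \emph{heavy} if it lies in more than $\sqrt{|P|/\eta}$ pairs of $P$. There are at most $2\sqrt{\eta|P|}$ heavy vertices, and hence at most $2\eta|P|$ pairs with two heavy ends. Each pair is in $E_0$ with probability at most $1/n$, so these pairs contribute at most $2\eta|P|$ to the left side.

Let $e=uv$ be any other pair of $P$, with $v$ not heavy, and let $X_e$ indicate that $e$ is an edge. Fix the types of all vertices except $v$, in such a way that $u$ is plain. We compare two conditional distributions: under $\mathsf P$ the vertex $v$ is plain, and under $\mathsf Q$ it has type $\rho$.

Under both, $X_e$ is independent of the other pairs. The two laws of $G\cap(P\setminus\{e\})$ are within total variation distance $\eta$. Indeed, they coincide if $\rho=1/n$. Otherwise they differ on at most $\sqrt{|P|/\eta}$ independent pairs, by at most $\rho$ on each. Note also that $\rho\le\eta$.

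For a message $\pi$, let $f(\pi)$ be the probability that $e\in O$ when $\Pi=\pi$ and $G\setminus P$ is drawn from $\mathsf P$. For $i\in\{0,1\}$, put
\[
a_i=\E_{\mathsf P}[f(\Pi)\mid X_e=i],\qquad b_i=\E_{\mathsf Q}[f(\Pi)\mid X_e=i].
\]
Then $|a_i-b_i|\le\eta$. Given the types, $G\cap P$ and $G\setminus P$ are independent, so $a_i=\mathsf P[e\in O\mid X_e=i]$.

Let $J$ be the mutual information of $X_e$ and $\Pi$ under $\mathsf Q$. Since $\mathsf Q[X_e=1]=\rho$, it is at least $\rho$ times the relative entropy between the law of $\Pi$ given $X_e=1$ and the law of $\Pi$. By \eqref{eq:dv} and the bound $\exp(f)\le1+2f$,
\[
J/\rho\ge b_1-2\,\E_{\mathsf Q}f(\Pi)\ge b_1-2(b_0+\rho)\ge a_1-2a_0-5\eta .
\]
Moreover $a_0\le2\,\mathsf P[e\in O]$, because $\mathsf P[X_e=0]\ge1/2$. It follows that
\[
n\cdot\mathsf P[e\in O\cap E_0]=a_1\le J/\rho+4\,\mathsf P[e\in O]+5\eta .
\]
Let $T$ be the vector of all types. We multiply the last inequality by the probability that $T$ takes the fixed values with $v$ plain, and sum over all choices of these values in which $u$ is plain. Since $v$ has type $\rho$ with probability $\eta/|\mathcal R|$, the result is
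\[
n\cdot\PP[e\in O\cap E_0]\le\frac{|\mathcal R|}{\eta\rho}\,\mathbb I(X_e;\Pi\mid T)+4\,\PP[e\in O]+5\eta .
\]
The variables $X_e$ are independent given $T$, so $\sum_{e\in P}\mathbb I(X_e;\Pi\mid T)\le\mathbb H(\Pi)$. Summing over $e$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Once the random bits of the partition and the protocol are fixed, let $P_i$ be the set of pairs owned by the leaves in the subtree of machine $i$, and let $\Pi_i$ be the message of $i$. We ignore machines with $P_i=\emptyset$. The message $\Pi_i$ is a function of $G\cap P_i$, and $O$ is determined by $\Pi_i$ and $G\setminus P_i$. So Lemma~\ref{lem:hide} applies to every non-root machine.

\medskip\noindent\emph{Part (i).} Take $\mathcal R=\{\rho\}$ with $\rho=\max\{1,\eta^{3/2}\sqrt k\}/n$. Sum Lemma~\ref{lem:hide} over the leaves, using $|O|\le n/2$ and $\sum_i|P_i|\le n^2/2$, and average over the random bits. If $S$ is the expected total length of the messages, then \eqref{eq:need} gives
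\[
11.5\,\eta n\le\frac S{\eta\rho n}+2+3.5\,\eta n .
\]
Hence $S\ge6\eta^2\rho n^2\ge6\eta^{7/2}n\sqrt k$.

\medskip\noindent\emph{Part (ii).} Let $S$ be the bandwidth. Let $\mathcal R$ consist of the numbers $2^j/n$, $j\ge0$, that are at most $1/2$. Fix the random bits so that \eqref{eq:need} holds. Put $\zeta=\eta^{7/2}/\log_2n$. Call a non-root machine $i$ with parent $i'$
\[
\text{\emph{quiet} if }\ \mathbb H(\Pi_i)\le\zeta\sqrt{|P_i|},\qquad
\text{\emph{loud} if }\ \mathbb H(\Pi_i)>\frac{tS}\eta\cdot\frac{|P_i|}{|P_{i'}|}.
\]

Few edges of $E_0$ pass through quiet machines. For a quiet machine $i$ we can apply Lemma~\ref{lem:hide} with some $\rho\ge\eta^{3/2}/(2\sqrt{|P_i|})$. Since $|\mathcal R|\le\log_2n$, this gives
\[
n\cdot\E|O\cap P_i\cap E_0|\le9\eta|P_i|+4\,\E|O\cap P_i| .
\]
The quiet machines with no quiet proper ancestor have disjoint sets $P_i$. Together they account for at most $4.5\,\eta n+2$ of the expectation in \eqref{eq:need}. Every other pair contributes at most $1/n$. So at least $5\eta n^2$ pairs have no quiet machine on the path from their leaf to the root.

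Few pairs lie below loud machines. The entropies of the messages entering a machine $i'$ sum to at most $S$, so its loud children cover at most $(\eta/t)|P_{i'}|$ pairs. Over the $t$ levels, at most $\eta n^2/2$ pairs have a loud machine on their path.

Thus some path from a leaf to the root has no quiet and no loud machine. Let $N_1,\dots,N_{t+1}$ be the sizes of the sets $P_i$ along it. For $j\le t$,
\[
\zeta\sqrt{N_j}<\frac{tS}\eta\cdot\frac{N_j}{N_{j+1}} .
\]
Put $k_j=n^2/N_j$ and $B=tS/(\eta\zeta n)$. The inequality becomes $B^2k_j<(B^2k_{j+1})^2$. We have $k_1\ge k$ and $k_{t+1}=n^2/\binom n2\le4$. Iterating gives $B^2k\le(4B^2)^{2^t}$, and hence $k\le(4B)^{2^{t+1}-2}$. Therefore
\[
S\ge\frac{\eta^{9/2}}{4t\log_2n}\cdot n\cdot k^{1/(2^{t+1}-2)} . \qedhere
\]
\end{proof}

\end{document}
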